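\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newcommand{\del}{{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title[Black holes which must contain an asymptotic MTT]{Black holes which must contain a marginally trapped tube asymptotic to the event horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the outermost marginally trapped spheres of a spherically symmetric black hole are asymptotic to its event horizon, provided the matter satisfies the dominant energy condition, the usual extension principle, and a pointwise bound on its tangential pressure.
No smallness, decay or non-extremality is assumed. Instead we show that the averaged surface gravity has a universal positive lower bound.
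The pressure bound holds for scalar fields with nonnegative potential. In particular, Williams' massive scalar field counterexample cannot be completed to an asymptotically flat black hole.
The threshold in the pressure bound is sharp: just beyond it we construct an asymptotically flat black hole with no closed marginally trapped surface of any shape.
\end{abstract}

\maketitle

\section{Introduction}

A marginally trapped tube is a hypersurface foliated by closed marginally trapped surfaces.
Unlike an event horizon, it can be located without knowing the whole future of a spacetime, and so it is widely used as a working definition of a black hole's boundary \cite{AK}.
This practice rests on the expectation that a black hole contains such a tube, and that the tube approaches the event horizon at late times.

In spherical symmetry the expectation has been confirmed in several cases.
The massless scalar field was treated by Christodoulou \cite{C}, and subextremal Einstein-Maxwell-scalar field black holes by Dafermos and Rodnianski \cite{D1, DRod}.
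Dafermos and Rendall \cite{DR} treated collisionless matter under a non-extremality condition on the horizon, which they verified when twice the final Bondi mass is close to the final horizon radius.
Williams gave sufficient conditions for general matter \cite{W1} and treated scalar fields with a potential for small data \cite{W2}.
In the other direction, Williams \cite{W3} constructed a massive scalar field black hole interior with no spherically symmetric tube asymptotic to the event horizon.
She left open whether her data can occur on the horizon of a black hole that evolved from asymptotically flat data.
Later counterexamples use electric charge. They are the asymptotically extremal black holes found numerically in \cite{MRT}, modeled with null dust in \cite{B}, and constructed rigorously for a scalar field in \cite{AKU}.

In this paper we identify the property of the matter which decides the question.
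For matter with energy density $\rho$, radial pressure $p_r$ and tangential pressure $p$, it is the inequality
\begin{equation}\label{intro}
p + \eps \rho \leq \text{const}\cdot(\rho + p_r).
\end{equation}
Suppose that the dominant energy condition holds and that \eqref{intro} holds with some $\eps>0$.
We show that the event horizon is then complete and that its averaged surface gravity is bounded below (Theorem \ref{kappa}).
It follows that the outermost marginally trapped spheres approach it, at an explicit rate (Theorem \ref{tube}).
Scalar fields with nonnegative potential, perfect fluids, collisionless matter and all of their mixtures satisfy \eqref{intro} with the same constants.
For a scalar field we obtain a $C^1$ achronal tube, asymptotic to the event horizon in both senses defined in \cite{W3}, for data of any size (Theorem \ref{scalar}).
This answers Williams' question in the negative.
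For each $\eps<0$, on the other hand, there is a counterexample (Proposition \ref{example}).

We add three comments.
First, the proofs use no matter field equation apart from its role in the extension principle.
They rest on one estimate for untrapped characteristic rectangles on which the area-radius is nearly constant.
On such a rectangle the Raychaudhuri equations make the right side of \eqref{intro} small in an integral sense.
The quotient metric then behaves like two-dimensional de Sitter space, in which the size of a characteristic rectangle is limited, much as in the Bonnet-Myers theorem.
For stationary degenerate horizons, the alternative between de Sitter and anti-de Sitter near-horizon geometries is classical \cite{KL}.
Our estimate is a quantitative, time-dependent way of exploiting it.

Second, Theorem \ref{kappa} is an asymptotic form of the third law of black hole mechanics.
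That law fails for charged matter \cite{KU}, although it holds for extremal Reissner-Nordstr\"om black holes under a local mass-charge inequality \cite{R, S}.
The degeneracy excluded here is of another kind.
Neutral matter under tension, such as a scalar field in a false vacuum, can make the surface gravity vanish with no charge present.
With a positive cosmological constant, neutral extremal black holes do form in collapse \cite{T}.

Finally, we do not prove that the matter decays, and we do not decide the borderline case $\eps=0$.
The example for $\eps<0$ is an explicit metric whose Einstein tensor obeys the dominant energy condition. It is not obtained by solving a particular matter model.

\section{Background assumptions}

\subsection{Matter \& spherical symmetry}\label{matter}

We consider spacetimes satisfying $R_{\alpha\beta}-\frac12 Rg_{\alpha\beta}=2T_{\alpha\beta}$, with
\[ g=-\Omega^2\,du\,dv+r^2\gamma . \]
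Here $\gamma$ is the unit round metric, and $\Omega$ and $r$ are positive $C^2$ functions of $(u,v)$.
Rays of constant $u$ are outgoing.
The tangential pressure is $p=T(e,e)$, where $e$ is a unit vector tangent to the spheres.
We write
\[ \nu=\del_u r,\qquad \lambda=\del_v r,\qquad F=-\Omega^{-2}\nu,\qquad G=\Omega^{-2}\lambda . \]
The Einstein equations are then
\begin{align}
\del_u F &= r\Omega^{-2}T_{uu}, \label{rayu}\\
\del_v G &= -r\Omega^{-2}T_{vv}, \label{rayv}\\
\del_v(r\nu)=\del_u(r\lambda) &= -\tfrac14\Omega^2+r^2T_{uv}, \label{waver}\\
\del_u\del_v\log\Omega^2 &= \frac{\Omega^2}{2r^2}+\frac{2\lambda\nu}{r^2}-2T_{uv}-\Omega^2p. \label{waveO}
\end{align}
The Hawking mass and Hayward's surface gravity \cite{H} are
\begin{equation}\label{mk}
m=\frac r2\left(1+4\Omega^{-2}\lambda\nu\right),\qquad
\kappa=-2\Omega^{-2}\del_v\nu=\frac{m}{r^2}-2r\Omega^{-2}T_{uv}.
\end{equation}

The dominant energy condition is assumed throughout.
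It gives $T_{uu},T_{vv},T_{uv}\geq0$, and we set
\[ E=\sqrt{T_{uu}T_{vv}}. \]
Evaluating $T$ on the null vectors $b\,\del_u+b^{-1}\del_v+\Omega e$ and minimizing over $b>0$ also gives
\begin{equation}\label{nec} 2T_{uv}+\Omega^2p\geq-2E. \end{equation}
By \eqref{rayv}, if $\lambda$ is negative (or nonpositive) at a point, it stays so along the outgoing ray through that point.

Our additional hypothesis on the matter is the \emph{pressure condition}
\begin{equation}\label{P}
\Omega^2p+2\eps T_{uv}\leq BE,
\end{equation}
where $0<\eps\leq\frac12$ and $B\geq2$ are constants.
It does not depend on the choice of null coordinates.
When $T$ is diagonalizable, $4\Omega^{-2}T_{uv}=\rho-p_r$ and $4\Omega^{-2}E=\rho+p_r$, so \eqref{P} takes the form \eqref{intro}.
It holds with $\eps=\frac12$ and $B=3$ in the following cases.
\begin{itemize}
\item A scalar field with potential $V\geq0$, that is, $\Box_g\phi=V'(\phi)$ and
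$T_{\alpha\beta}=\phi_{;\alpha}\phi_{;\beta}-(\frac12\phi_{;\gamma}\phi^{;\gamma}+V(\phi))g_{\alpha\beta}$.
Here $T_{uu}=(\del_u\phi)^2$, $T_{vv}=(\del_v\phi)^2$, $T_{uv}=\frac12\Omega^2V$, and
$\Omega^2p+2T_{uv}=2\del_u\phi\,\del_v\phi\leq2E$.
\item A perfect fluid with any equation of state. Here $\Omega^2p+2T_{uv}=2E$.
\item Collisionless matter, massive or massless. The mass shell relation gives $\Omega^2p\leq2T_{uv}$, and the Cauchy-Schwarz inequality gives $T_{uv}\leq E$.
\item Any sum of these, again by the Cauchy-Schwarz inequality.
\end{itemize}
It fails for a pure Maxwell field, where $E=0$ and $p>0$.

\subsection{The black hole}\label{bh}

Fix $u_0>0$ and $v_0$.
Let $\cQ$ be a relatively open subset of $[-u_0,u_0]\times[v_0,\infty)$ which contains the causal past, in this strip, of each of its points.
Suppose that $\cQ$ contains $[-u_0,u_0]\times\{v_0\}$ and $[-u_0,0]\times[v_0,\infty)$.
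The event horizon is $\cH=\{0\}\times[v_0,\infty)$.
We use the following hypotheses.
\begin{itemize}
\item[(H1)] $\nu<0$ in $\cQ$.
\item[(H2)] Along $\cH$ we have $\lambda\geq0$ and $r\to r_+<\infty$.
\item[(H3)] For each $u<0$, $r(u,v)\to\infty$ as $v\to\infty$.
\item[(H4)] If $u'>0$, $v'>v_0$, and $\bigl([0,u']\times[v_0,v']\bigr)\setminus\{(u',v')\}$ lies in $\cQ\cap\{\lambda\geq0\}$, then $(u',v')\in\cQ$.
\end{itemize}
Hypotheses (H1) and (H2) are those of \cite{W3}, except that $\lambda$ may vanish on $\cH$.
Hypothesis (H3) says that $\cH$ is really the boundary of the region visible from infinity. By \eqref{rayv} it implies $\lambda>0$ for $u<0$.

Hypothesis (H4) is the extension principle: away from the center, a first singularity must have trapped spheres in its past.
It holds in maximal developments for scalar fields with potential bounded below \cite[Theorem 3.1]{D3} and for massive collisionless matter \cite{DR2}.
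For matter obeying the dominant energy condition and the extension principle, (H1)--(H3) hold near the late part of the event horizon of any black hole that evolves from one-ended asymptotically flat data without antitrapped spheres \cite{D2, K}.

The function
\[ s(v)=\int_{v_0}^v\Omega^2(0,v')\,dv' \]
is an affine parameter along $\cH$. We call $\cH$ \emph{complete} if $s(v)\to\infty$.

\subsection{Causal \& geometric asymptotic behavior}\label{asymp}

A sphere is trapped if $\lambda<0$, and $\cA=\{\lambda=0\}$ is the set of marginally trapped spheres.
Let $f(v)$ be the least $u\geq0$ with $(u,v)\in\cA$, when there is one. The graph $\cA'$ of $f$ is the outermost part of $\cA$.
Suppose $f$ is defined for all large $v$.
Following \cite{W3}, we call $\cA'$ asymptotic to $\cH$ in the \emph{causal} sense if $f(v)\to0$, and in the \emph{geometric} sense if $r(f(v),v)\to r_+$.
The two examples of \cite{W3} violate these two properties, respectively.

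The definitions in \cite{W3} also ask that $f$ be continuous and that $\cA=\cA'$ at late times.
For general matter the outermost marginally trapped sphere can jump outward, so we treat these two requirements separately. We prove them for scalar fields, near $\cH$.

\section{The Main Results}

Below, $c$ and $C$ denote positive absolute constants.

\begin{thm}\label{kappa}
Assume \textup{(H1)--(H3)}, and assume that \eqref{P} holds where $r\leq2r_+$.
Then $\cH$ is complete, $m\to\frac12r_+$ along $\cH$, and
\begin{equation}\label{kbound}
\liminf_{s\to\infty}\ \frac1s\int_0^s\kappa|_{\cH}\,ds'\ \geq\ \frac{c\,\eps^4}{B^2\,r_+}.
\end{equation}
\end{thm}

\begin{thm}\label{tube}
Assume \textup{(H1)}, \textup{(H2)} and \textup{(H4)}, and assume that \eqref{P} holds where $r\leq2r_+$.
Suppose $\cH$ is complete, as it is whenever \textup{(H3)} holds.
Then for every sufficiently large $v$ there is a trapped sphere $(u,v)\in\cQ$ with
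\[ 0<u\leq\frac{C\,r_+^2}{\eps\,s(v)}. \]
The function $f$ is defined and nonincreasing for large $v$, and $\cA'$ is asymptotic to $\cH$ in both the causal and the geometric sense.
\end{thm}

\noindent\emph{Remarks.}
The left side of \eqref{kbound} is at most the Schwarzschild value $1/(2r_+)$.
For the matter models listed in Section \ref{matter}, it is therefore comparable to that value, however much matter surrounds the black hole.
Some condition on the exterior is needed for \eqref{kbound}: the extremal Schwarzschild-de Sitter spacetime satisfies \eqref{P}, but not (H3).
The proof of Theorem \ref{tube} uses only the region $u\geq0$, so it applies directly in the setting of \cite{W3}.

\begin{thm}\label{scalar}
Let the matter be a scalar field with potential $V\in C^2(\mathbb R)$, where $V\geq0$ and $V'$ is bounded on each sublevel set of $V$.
Let $\cQ$ be a maximal development satisfying \textup{(H1)--(H3)}.
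Then
\begin{equation}\label{Vbound} \limsup_{v\to\infty}\ 2r^2V(\phi)(0,v)\leq1-c. \end{equation}
Moreover, there are $\bar u>0$ and $\bar v$ such that, in $\cQ\cap\bigl([0,\bar u]\times[\bar v,\infty)\bigr)$, the set $\cA$ is exactly the graph of $f$, and the spheres with $u>f(v)$ are trapped.
The function $f$ is $C^1$ and nonincreasing there.
Thus $\cA$ is an achronal marginally trapped tube, asymptotic to $\cH$ in both senses of \cite{W3}.
\end{thm}

\noindent\emph{Remarks.}
The hypothesis on $V$ holds for every nonnegative $C^2$ potential that tends to infinity as $|\phi|\to\infty$, whatever its false vacua and barriers.
It also holds for periodic potentials, and for the nonnegative potentials with bounded second derivative studied in \cite{W2}.

The examples of \cite{W3} have $V=\frac12\mu\phi^2$ and $r\phi>\mu^{-1/2}+r_+$ on $\cH$.
This contradicts \eqref{Vbound}, so they cannot be extended to satisfy (H3).
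In fact their horizons are incomplete.
By \eqref{waver},
\[ \del_v(r|\nu|)=\tfrac14\Omega^2(1-\mu r^2\phi^2)\leq-\tfrac14\mu r_+^2\Omega^2 \quad\text{on }\cH, \]
so $s\leq4(r|\nu|)(0,v_0)/(\mu r_+^2)$.
Theorem \ref{tube} shows that every counterexample of this kind, with any nonnegative potential, must have the same defect.

Our last result shows that a complete counterexample does exist once $\eps$ is allowed to be negative.

\begin{prop}\label{example}
For every $\alpha\in(0,1)$ there is a smooth, globally hyperbolic, spherically symmetric spacetime with an asymptotically flat Cauchy surface $\mathbb R^3$ and the following properties.
\begin{enumerate}
\item It contains a black hole satisfying \textup{(H1)--(H4)}, whose event horizon is complete.
\item The dominant energy condition holds everywhere, and \eqref{P} holds with $\eps=-\alpha$ where $r\leq2r_+$.
\item Every closed spacelike surface has a point at which one future null expansion is positive.
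\end{enumerate}
In particular it contains no marginally trapped tube, spherically symmetric or not.
\end{prop}

\section{Proofs of the Main Results}

Multiplying $g$ by a constant, we assume $r_+=1$ until we come to Proposition \ref{example}.
This rescaling leaves $T_{\alpha\beta}$ and $\Omega^2p$ unchanged, and hence also \eqref{P}.
Set
\[ \beta=2-2\eps\in[1,2),\qquad \omega=r^\beta\Omega^2,\qquad \delta=c_0\,\eps^3B^{-2}, \]
where the absolute constant $c_0\in(0,\frac1{10}]$ is fixed in the proof of Lemma \ref{key}.
If $|r-1|\leq\delta$, then $\frac12\leq r^k\leq2$ for $|k|\leq4$. We use this without further comment.

Equations \eqref{waver} and \eqref{waveO} give
\[ \del_u\del_v\log\omega=\frac{\eps\Omega^2}{2r^2}-\frac{2(\beta-1)\lambda\nu}{r^2}-\left(\Omega^2p+2\eps T_{uv}\right). \]
Hence, wherever $\lambda\geq0>\nu$ and $|r-1|\leq\delta$, the pressure condition implies
\begin{equation}\label{lower} \del_u\del_v\log\omega\geq\tfrac14\eps\,\omega-BE. \end{equation}
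At the same points \eqref{waveO} and \eqref{nec} imply
\begin{equation}\label{upper} \del_u\del_v\log\Omega^2\leq\omega+2E. \end{equation}

For a rectangle $X=[u_1,u_2]\times[v_1,v_2]\subset\cQ$ and $j=1,2$, define
\[ a(v)=\int_{u_1}^{u_2}\omega(u,v)\,du,\qquad w_j(v)=\frac{a(v)}{\omega(u_j,v)},\qquad \ell_j=\int_{v_1}^{v_2}\omega(u_j,v)\,dv. \]
Thus $w_j$ and $\ell_j$ are the width and the length of $X$, as measured from the ray $u=u_j$.
The size of the data on the edge $v=v_1$ is described by
\[ \sigma=a(v_1)F(u_2,v_1),\qquad d=F(u_2,v_1)\max_{u_1\leq u\leq u_2}\lambda(u,v_1). \]
If this edge shrinks to a point on a fixed ingoing ray, then $\sigma\to0$ while $d$ stays bounded.
The quantities $w_j$, $\ell_j$, $\sigma$, $d$ and $aF$ are all unchanged when $v$ is reparametrized.

\begin{lem}\label{key}
Suppose that \eqref{P}, $\lambda\geq0>\nu$ and $|r-1|\leq\delta$ hold on $X$, and that $\sigma(1+d)\leq\delta$.
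Then, with an absolute constant $C_0$,
\begin{gather}
w_2(v_2)\leq3w_2(v_1),\qquad \ell_2\,w_2(v_2)\leq C_0/\eps, \label{L1}\\
\ell_1\,w_1(v_1)\leq C_0/\eps, \label{L2}\\
a(v_2)F(u_2,v_2)\leq C_0\bigl(\sigma+\ell_1\,w_1(v_2)\bigr). \label{L3}
\end{gather}
\end{lem}

\begin{proof}
Take $\int_{v_1}^va\,dv'$ as a new coordinate $v$.
Then $v$ ranges over an interval $[0,\tau]$ and $a\equiv1$.
For $0\leq t\leq t'\leq\tau$ put
\[ I(t,t')=\int_t^{t'}\!\!\int_{u_1}^{u_2}E\,du\,dv. \]
We prove by a bootstrap argument that
\begin{equation}\label{boot} B\,I(t,t')\leq1+\tfrac1{16}\eps\,(t'-t). \end{equation}
Assume \eqref{boot} for $0\leq t\leq t'\leq\tau'$, where $\tau'\leq\tau$.
In Steps 1--5 all times lie in $[0,\tau']$, and $C$ does not depend on $c_0$.

\smallskip\noindent\emph{Step 1: the two outgoing edges.}
Let $h=\del_v\log\omega$ and $Y(u,v)=\int_{u_1}^u\omega\,du'\in[0,1]$.
Since $a\equiv1$, we have $\int h\,\omega\,du=0$. Integration by parts then gives
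\[ h(u_2,v)=\int_{u_1}^{u_2}Y\,\del_uh\,du,\qquad h(u_1,v)=-\int_{u_1}^{u_2}(1-Y)\,\del_uh\,du. \]
Now $\int Y\omega\,du=\int(1-Y)\omega\,du=\frac12$.
So by \eqref{lower}, both $h(u_2,v)$ and $-h(u_1,v)$ are at least $\frac18\eps-B\int E\,du$.
Integrating in $v$ and using \eqref{boot}, we obtain for $t\leq t'$
\begin{equation}\label{edges}
\frac{\omega(u_2,t)}{\omega(u_2,t')}\leq e^{1-\eps(t'-t)/16},\qquad
\frac{\omega(u_1,t')}{\omega(u_1,t)}\leq e^{1-\eps(t'-t)/16}.
\end{equation}

\smallskip\noindent\emph{Step 2: bounded distortion in unit time.}
Let $t\leq t'\leq t+1$, and put $\Delta(u)=\log\omega(u,t')-\log\omega(u,t)$.
For $u<\tilde u$, the difference $\Delta(\tilde u)-\Delta(u)$ is the integral of $\del_u\del_v\log\omega$ over $[u,\tilde u]\times[t,t']$.
By \eqref{lower} and \eqref{boot} it is at least $-2$.
By \eqref{upper} it is at most $1+2I(t,t')+1\leq4$, where the last $1$ bounds the contribution of $\beta\log r$.
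Since $a(t)=a(t')$, the function $\Delta$ vanishes somewhere. Therefore
\begin{equation}\label{dist} e^{-4}\leq\frac{\omega(u,t')}{\omega(u,t)}\leq e^4\qquad\text{for all $u$, if }|t'-t|\leq1. \end{equation}

\smallskip\noindent\emph{Step 3: the integral of $T_{uu}$.}
Put $n(v)=F(u_2,v)$, so that $n(0)=\sigma$.
Since $F>0$, equation \eqref{rayu} gives
\begin{equation}\label{Tuu} \int_{u_1}^{u_2}\omega^{-1}T_{uu}\,du\leq2n(v). \end{equation}
By \eqref{waver} and $T_{uv}\geq0$, we have $\del_v(r|\nu|)\leq\frac14\Omega^2$. Also $r|\nu|=r^{1-\beta}F\omega$. Hence
\[ n(v)\,\omega(u_2,v)\leq C\Bigl(\sigma\,\omega(u_2,0)+\int_0^v\omega(u_2,t)\,dt\Bigr), \]
and \eqref{edges} yields
\begin{equation}\label{nbound} n(v)\leq C\bigl(\sigma+\min(v,\eps^{-1})\bigr). \end{equation}

\smallskip\noindent\emph{Step 4: the integral of $T_{vv}$.}
By \eqref{rayv}, $G$ is nonincreasing in $v$, and by hypothesis it is nonnegative.
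For $t>0$ let $t_-=\max(t-1,0)$. Using \eqref{dist},
\[ 2\delta\geq r(u,t)-r(u,t_-)\geq G(u,t)\int_{t_-}^t\Omega^2\,dv\geq C^{-1}\lambda(u,t)\min(t,1). \]
Together with the definition of $d$, this gives
\begin{equation}\label{lbound} \lambda(u,t)\leq\frac{C\delta}{\min(t,1)}\quad(t>0),\qquad \lambda(u,0)\leq\frac d\sigma. \end{equation}
For $t\leq t'\leq t+1$, equation \eqref{rayv} and \eqref{dist} give
\[ \int_t^{t'}\omega\,T_{vv}\,dv\leq C\omega(u,t)^2\,G(u,t)\leq C\omega(u,t)\,\lambda(u,t). \]
Integrating in $u$ and using $a\equiv1$, we find
\begin{equation}\label{Tvv} \int_t^{t'}\!\!\int_{u_1}^{u_2}\omega\,T_{vv}\,du\,dv\leq C\max_u\lambda(u,t). \end{equation}

\smallskip\noindent\emph{Step 5: closing the bootstrap.}
For $t\leq t'\leq t+1$, the Cauchy-Schwarz inequality with \eqref{Tuu}, \eqref{nbound} and \eqref{Tvv} gives
\[ I(t,t')^2\leq C\,(t'-t)\bigl(\sigma+\min(t',\eps^{-1})\bigr)\max_u\lambda(u,t). \]
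We insert \eqref{lbound} and recall that $\sigma\leq1$ and $\sigma d\leq\delta$. This gives
\[
I(t,t')^2\leq
\begin{cases}
C\delta & \text{if } t=0,\ t'\leq\sigma,\\
C\delta\,t & \text{if } \sigma\leq t\leq1,\ t'\leq2t,\\
C\delta/\eps & \text{if } t\geq1,\ t'\leq t+1.
\end{cases}
\]
Divide $[\sigma,1]$ into dyadic intervals, whose contributions form a geometric series, and divide $[1,\infty)$ into unit intervals.
For all $0\leq t\leq t'\leq\tau'$ we obtain
\[ B\,I(t,t')\leq CB\sqrt{\delta/\eps}\,(1+t'-t)=C\sqrt{c_0}\,\eps\,(1+t'-t). \]
Fix $c_0$ so that $C\sqrt{c_0}\leq\frac1{16}$.
Then \eqref{boot} holds with $\frac12$ in place of $1$.
The maximum of $BI(t,t')-\frac1{16}\eps(t'-t)$ over $0\leq t\leq t'\leq\tau'$ is continuous in $\tau'$ and vanishes at $\tau'=0$.
So \eqref{boot}, and with it Steps 1--4, holds on all of $[0,\tau]$.

\smallskip
In the present coordinates $w_j=1/\omega(u_j,\cdot)$.
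Thus \eqref{L1} and \eqref{L2} follow from \eqref{edges} and its integral in time.
The second inequality in \eqref{edges} also gives $\ell_1w_1(\tau)\geq\tau/e$, so \eqref{L3} follows from \eqref{nbound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kappa}]
Fix $v_1$ with $r(0,v_1)>1-\delta$.
By (H1)--(H3), for large $v$ there is a unique $U(v)>0$ with $r(-U(v),v)=1+\delta$, and $U(v)\to0$ as $v\to\infty$.
Consider $X=[-U(v),0]\times[v_1,v]$.
On $X$ we have $\lambda\geq0>\nu$, so $r$ lies between $r(0,v_1)$ and $1+\delta$.
The edge at $v_1$ shrinks to a point as $v\to\infty$.
Hence Lemma \ref{key} applies for large $v$, with $u_2=0$.

By \eqref{rayu}, $F(u,v)\leq F(0,v)$ for $u\leq0$. Since $r\leq1$ on $\cH$,
\begin{equation}\label{cross}
\delta\leq\int_{-U(v)}^0F\,\Omega^2\,du\leq2F(0,v)\,a(v)\leq2|\nu(0,v)|\,w_2(v).
\end{equation}
The first inequality of \eqref{L1} gives $w_2(v)\leq3w_2(v_1)=O(U(v))\to0$.
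Therefore $|\nu(0,v)|\to\infty$.
On the other hand, \eqref{waver} gives
\begin{equation}\label{nuup} (r|\nu|)(0,v)\leq(r|\nu|)(0,v_0)+\tfrac14s(v). \end{equation}
Hence $s(v)\to\infty$, and $\cH$ is complete.

Next, $\ell_2\geq\frac12(s(v)-s(v_1))$.
Combining \eqref{cross} with the second inequality of \eqref{L1}, we get
\begin{equation}\label{nulow} \liminf_{v\to\infty}\frac{|\nu(0,v)|}{s(v)}\geq\frac{\eps\delta}{4C_0}. \end{equation}
By \eqref{mk}, $\int_0^{s(v)}\kappa\,ds'=2|\nu(0,v)|-2|\nu(0,v_0)|$. So \eqref{nulow} gives \eqref{kbound}.

Finally, along $\cH$ we have $dr/ds=G$, so $r$ is a bounded, nondecreasing, concave function of $s$. Thus
\begin{equation}\label{sG} 0\leq s\,\frac{dr}{ds}\leq2\bigl(r(s)-r(s/2)\bigr)\to0. \end{equation}
With \eqref{nuup} this gives $1-2m/r=4|\nu|\,dr/ds\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tube}]
Fix $v_1$ with $r(0,v_1)>1-\delta$.
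Choose $u_*>0$ so small that $[0,u_*]\times\{v_1\}\subset\cQ$, that $r\geq1-\delta$ on this segment, and that for every $u\in(0,u_*]$ the edge $[0,u]\times\{v_1\}$ satisfies $\sigma(1+d)\leq\delta$ and $w_1(v_1)\geq u/2$.

Let $v$ be so large that $s(v)\geq2s(v_1)$ and $u:=9C_0/(\eps s(v))\leq u_*$.
Suppose that $\cQ\cap([0,u]\times\{v\})$ contains no trapped sphere.

We first claim that $(u,v)\in\cQ$.
If not, let $u'\in(0,u]$ be least with $(u',v)\notin\cQ$, and let $v'\in(v_0,v]$ be least with $(u',v')\notin\cQ$.
By \eqref{rayv}, $\lambda\geq0$ on $[0,u')\times[v_0,v]$.
By continuity, $\lambda\geq0$ on $\{u'\}\times[v_0,v')$ as well.
Then (H4) gives $(u',v')\in\cQ$, which is a contradiction.

Thus $X=[0,u]\times[v_1,v]$ lies in $\cQ$, and $\lambda\geq0$ on $X$ by \eqref{rayv}.
It follows that $1-\delta\leq r\leq1$ on $X$, so Lemma \ref{key} applies, now with $u_1=0$.
Since $\ell_1\geq\frac12(s(v)-s(v_1))\geq\frac14s(v)$, inequality \eqref{L2} gives $u\,s(v)/8\leq C_0/\eps$.
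This contradicts the choice of $u$, so the asserted trapped sphere exists.

Because $\lambda\geq0$ on $\cH$, it follows that $f(v)$ is defined for large $v$, and that $f(v)\leq9C_0/(\eps s(v))\to0$.
We have $\lambda(u,v)>0$ for $0\leq u<f(v)$. By \eqref{rayv} the same holds at earlier times on these outgoing rays, so $f$ is nonincreasing.
Likewise $\lambda\geq0$ on $\{f(v)\}\times[v_0,v]$. Hence, for each fixed $v'$ and all large $v$,
\[ 1\geq r(f(v),v)\geq r(f(v),v'). \]
Letting $v\to\infty$ and then $v'\to\infty$ gives $r(f(v),v)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scalar}]
Hypothesis (H4) holds by \cite[Theorem 3.1]{D3}, and \eqref{P} holds with $\eps=\frac12$ and $B=3$.
So Theorems \ref{kappa} and \ref{tube} apply.
Let $\kappa_0>0$ be the right side of \eqref{kbound}, which is now an absolute constant.
Put $W=\min(V,1)$. By our hypothesis on $V$, this function is globally Lipschitz.

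We begin on $\cH$.
There $rV=m/r^2-\kappa$, with $m/r^2\to\frac12$ and $r\to1$. Since $V\geq0$, Theorem \ref{kappa} gives
\begin{equation}\label{avgV} \limsup_{s\to\infty}\frac1s\int_0^sV(\phi)\,ds'\leq\tfrac12-\kappa_0. \end{equation}
Equation \eqref{rayv} reads $d^2r/ds^2=-r(d\phi/ds)^2$. By \eqref{sG}, therefore, $\int_s^\infty(d\phi/ds')^2\,ds'=o(1/s)$.
For fixed $\theta\in(0,1)$, the Cauchy-Schwarz inequality now shows that the oscillation of $\phi$ on $[\theta s,s]$ tends to zero. Consequently
\[ \frac1s\int_0^sV(\phi)\,ds'\geq(1-\theta)\,W(\phi(s))-o(1). \]
Using \eqref{avgV} and letting $\theta\to0$, we find $\limsup W(\phi)\leq\frac12-\kappa_0$ along $\cH$.
Since $W=V$ wherever $W<1$, this proves \eqref{Vbound}.

Next we carry this bound inward to $\cA'$.
Let $v$ be large with $f(v)>0$, and apply Lemma \ref{key} to $[0,f(v)]\times[v_1,v]$, with $v_1$ as in the proof of Theorem \ref{tube}.
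Since $F$ is nondecreasing in $u$ and $r\leq1$,
\[ r(0,v)-r(f(v),v)=\int_0^{f(v)}F\,\Omega^2\,du\geq F(0,v)\,a(v)\geq\tfrac12|\nu(0,v)|\,w_1(v). \]
The left side tends to zero by Theorem \ref{tube}.
Also $\ell_1\leq s(v)=O(|\nu(0,v)|)$ by \eqref{nulow}.
Hence $\ell_1w_1(v)\to0$.
Since $f(v)\to0$, we have $\sigma\to0$ too, and \eqref{L3} gives $a(v)F(f(v),v)\to0$.
For $0\leq u\leq f(v)$, equation \eqref{rayu} now yields
\[ |\phi(u,v)-\phi(0,v)|^2\leq a(v)\int_0^{f(v)}\omega^{-1}T_{uu}\,du\leq2a(v)F(f(v),v)\to0. \]
As $W$ is Lipschitz, there is $\bar v$ such that $2r^2V(\phi)\leq1-\kappa_0$ whenever $v\geq\bar v$ and $0\leq u\leq f(v)$. This includes the case $f(v)=0$.
By \eqref{waver},
\[ \del_u(r\lambda)=-\tfrac14\Omega^2\bigl(1-2r^2V(\phi)\bigr)<0\qquad\text{on }\cA'\cap\{v\geq\bar v\}. \]

It remains to apply the implicit function theorem, as in \cite{W1}.
Near each point $(f(v),v)$ with $v\geq\bar v$, the set $\cA$ is a $C^1$ graph $u=\tilde f(v')$. On the side of smaller $u$ we have $\lambda>0$, and on the other side $\lambda<0$.
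If $f(v)>0$, then $\lambda>0$ on $[0,f(v))\times\{v\}$, and compactness gives $f=\tilde f$ near $v$.
If $f(v)=0$, then $\tilde f\geq0$ because $\lambda\geq0$ on $\cH$, and again $f=\tilde f$ near $v$.
So $f$ is $C^1$.

Choose $\bar u>f(\bar v)$ such that $\lambda<0$ on $(f(\bar v),\bar u]\times\{\bar v\}$.
Let $(u,v)\in\cQ$ with $v\geq\bar v$ and $f(v)<u\leq\bar u$.
If $u>f(\bar v)$, then $(u,\bar v)$ is trapped, and hence so is $(u,v)$.
Otherwise let $v'\in[\bar v,v)$ be the last time at which $f(v')=u$.
By the local description above, $(u,v'')$ is trapped for $v''$ slightly larger than $v'$, and hence so is $(u,v)$.
Thus $\cA$ is exactly the graph of $f$ in the stated region. It is achronal because $f$ is nonincreasing.
\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
We let null dust fall into an extremal black hole with a regular center, as Booth \cite{B} did with extremal Reissner-Nordstr\"om.
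Consider a generalized Vaidya metric \cite{WW},
\[ g=-D\,dv^2+2\,dv\,dr+r^2\gamma,\qquad D=1-\frac{2m(v,r)}{r}. \]
Its stress-energy tensor is the sum of the null dust $r^{-2}\del_vm\,dv^2$ and a diagonal part with
\[ \rho=-p_r=\frac{\del_rm}{r^2},\qquad p=-\frac{\del_r^2m}{2r}. \]
The dominant energy condition holds if $\del_vm\geq0$ and $|p|\leq\rho$.
In double null coordinates $T_{uu}=0$ and $2T_{uv}=\Omega^2\rho$. So \eqref{P} with $\eps=-\alpha$ says that $p\leq\alpha\rho$.

We first choose a static mass function. For $A>0$ and $L\geq1$, let $m_0(0)=0$ and
\[ m_0'(r)=A\,r^2(1+r^2)^{-1-\alpha/2}(1+r^2/L^2)^{-1+\alpha/2}. \]
Then $m_0=M-O(1/r)$ at infinity for some finite $M$.
Also $D_0=1-2m_0/r$ is a smooth function of $r^2$ with $D_0(0)=1$, so the center is regular.
For this mass function
\[ -\frac{2p}{\rho}=\frac{rm_0''}{m_0'}=2-\frac{(2+\alpha)r^2}{1+r^2}-\frac{(2-\alpha)r^2}{L^2+r^2}, \]
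which decreases strictly from $2$ to $-2$.
Hence $|p|<\rho$ and $p/\rho<\frac12\alpha+r^2/L^2$ for $r>0$.

Since $(rm_0'-m_0)'=rm_0''$ changes sign once, $m_0/r$ has a single maximum point, which we call $r_+$.
Choose $A$ so that $2m_0(r_+)=r_+$. Then $D_0\geq0$, with equality only at $r_+$.
Uniformly in $L\geq1$, the function $m_0/(Ar)$ is bounded below at $r=1$ and tends to zero as $r\to\infty$.
So $r_+$ stays bounded as $L\to\infty$, and we can fix $L$ such that $p\leq\frac34\alpha\rho$ for $r\leq2r_+$.

Now take $\chi\in C_c^\infty((0,\infty))$ with $\chi\geq0$ and $\chi(r_+)=1$, and put
\[ m(v,r)=m_0(r)-\frac{\theta\,\chi(r)}{1+e^v},\qquad v\in\mathbb R. \]
Then $\del_vm\geq0$.
For small $\theta>0$ the inequalities $|p|\leq\rho$ and (for $r\leq2r_+$) $p\leq\alpha\rho$ persist, which proves (2).
The metric is unchanged near the center and for large $r$, and now $D>0$ everywhere.

Outgoing rays satisfy $dr/dv=D/2$.
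On each region $\{v\leq v_*\}$, $D$ has a positive lower bound. So every outgoing ray emanates from the center, and we label it by the time $v=u$ at which it does.
The quotient is thus the half-plane $\{v\geq u\}$, and $\lambda>0>\nu$ there.
A spacelike curve which starts at the center and agrees with a static slice for large $r$ lifts to an asymptotically flat Cauchy surface.

A ray which reaches $r_+$ crosses it transversally and escapes to infinity. All sufficiently early rays do so.
For $r\leq r_+$ put $z=r_+-r$. Since $D_0$ has a double zero at $r_+$,
\[ \frac{dz}{dv}\geq-C_1z^2-C_1\theta e^{-v} \]
along outgoing rays, with $C_1$ independent of $\theta$.
Choose $z_0\in(0,r_+)$, and then $\theta$, so small that $C_1z_0^2+C_1\theta<z_0$.
Then a ray with $z\geq z_0e^{-v}$ at some time $v\geq0$ keeps this property, and never escapes.
So there is a first ray $\cH$ which does not escape, and it is the event horizon.

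Along $\cH$ we have $0<z\leq z_0e^{-v}$ for large $v$, since otherwise an earlier ray would also fail to escape.
Hence $r\to r_+$ and $\del_rD=O(e^{-v})$ along $\cH$.
The generator $N=\del_v+\frac12D\del_r$ satisfies $\nabla_NN=\frac12(\del_rD)N$, so the affine parameter is comparable to $v$.
After translating $u$ we obtain (H1)--(H3). Hypothesis (H4) is trivial, since $\cQ$ is the whole strip. This proves (1).

For (3) we use a standard maximum principle argument, as in \cite[Appendix B]{KU}.
Let $\Sigma$ be a closed spacelike surface, and let $q$ be a point where $u|_\Sigma$ is least.
The point $q$ is not on the center, for then $\Sigma$ would lie in the causal future of $q$, which is impossible for a spacelike surface through $q$.
The vector $k=-\nabla u$ is a future null normal to $\Sigma$ at $q$.
The expansion of $\Sigma$ in this direction at $q$ is
\[ \Delta_\Sigma u-\operatorname{tr}_\Sigma\nabla^2u=\Delta_\Sigma u+\frac{2\,k(r)}{r}. \]
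This is positive, because $\Delta_\Sigma u\geq0$ at a minimum and $\lambda>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKU} Y. Angelopoulos, C. Kehle and R. Unger, \emph{Nonlinear stability of extremal Reissner-Nordstr\"om black holes in spherical symmetry}, arXiv:2410.16234.

\bibitem{AK} A. Ashtekar and B. Krishnan, \emph{Isolated and dynamical horizons and their applications}, Living Rev. Relativ. \textbf{7} (2004), 10.

\bibitem{B} I. Booth, \emph{Evolutions from extremality}, arXiv:1510.01759.

\bibitem{C} D. Christodoulou, \emph{The formation of black holes and singularities in spherically symmetric gravitational collapse}, Comm. Pure Appl. Math. \textbf{44} (1991), 339--373.

\bibitem{D1} M. Dafermos, \emph{The interior of charged black holes and the problem of uniqueness in general relativity}, Comm. Pure Appl. Math. \textbf{58} (2005), 445--504.

\bibitem{D2} M. Dafermos, \emph{Spherically symmetric spacetimes with a trapped surface}, arXiv:gr-qc/0403032.

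\bibitem{D3} M. Dafermos, \emph{On naked singularities and the collapse of self-gravitating Higgs fields}, arXiv:gr-qc/0403033.

\bibitem{DR2} M. Dafermos and A. D. Rendall, \emph{An extension principle for the Einstein-Vlasov system in spherical symmetry}, arXiv:gr-qc/0411075.

\bibitem{DR} M. Dafermos and A. D. Rendall, \emph{Strong cosmic censorship for surface-symmetric cosmological spacetimes with collisionless matter}, arXiv:gr-qc/0701034.

\bibitem{DRod} M. Dafermos and I. Rodnianski, \emph{A proof of Price's law for the collapse of a self-gravitating scalar field}, arXiv:gr-qc/0309115.

\bibitem{H} S. A. Hayward, \emph{Unified first law of black-hole dynamics and relativistic thermodynamics}, Classical Quantum Gravity \textbf{15} (1998), 3147--3162.

\bibitem{KU} C. Kehle and R. Unger, \emph{Gravitational collapse to extremal black holes and the third law of black hole thermodynamics}, arXiv:2211.15742.

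\bibitem{K} J. Kommemi, \emph{The global structure of spherically symmetric charged scalar field spacetimes}, arXiv:1107.0949.

\bibitem{KL} H. K. Kunduri and J. Lucietti, \emph{Classification of near-horizon geometries of extremal black holes}, arXiv:1306.2517.

\bibitem{MRT} K. Murata, H. S. Reall and N. Tanahashi, \emph{What happens at the horizon(s) of an extreme black hole?}, arXiv:1307.6800.

\bibitem{R} H. S. Reall, \emph{A third law of black hole mechanics for supersymmetric black holes and a quasi-local mass-charge inequality}, arXiv:2410.11956.

\bibitem{S} \emph{Sharpness of the local mass-charge inequality for extremal black hole formation}, preprint, arXiv:2612.47328.

\bibitem{T} M. Tapia del Moral, \emph{Gravitational collapse to extremal black holes with $\Lambda>0$: counterexamples to the third law without charge}, arXiv:2611.34542.

\bibitem{WW} A. Wang and Y. Wu, \emph{Generalized Vaidya solutions}, Gen. Relativity Gravitation \textbf{31} (1999), 107--114.

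\bibitem{W1} C. Williams, \emph{Asymptotic behavior of spherically symmetric marginally trapped tubes}, arXiv:gr-qc/0702101.

\bibitem{W2} C. Williams, \emph{Marginally trapped tubes generated from nonlinear scalar field initial data}, arXiv:0901.1921.

\bibitem{W3} C. Williams, \emph{A black hole with no marginally trapped tube asymptotic to its event horizon}, arXiv:1005.5401.

\end{thebibliography}

\end{document}
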